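\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsthm,amsmath,amssymb,amsfonts,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exm}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\dd}{\,\mathrm{d}}
\numberwithin{equation}{section}

\title{On covariance expansions with bounded weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a centred log-concave distribution on $\R^d$ has a Stein kernel which is bounded in operator norm if and only if it is subgaussian. The least possible bound is the subgaussian variance, up to a universal factor. More generally, the covariance between a subgaussian vector-valued function and a smooth function has expansions of arbitrary order whose weights are bounded independently of the dimensions. The proof uses mutual information to carry an isoperimetric inequality for vector-valued maps from the Gaussian law to the target. It also applies, with explicit first order constants, to many targets which are not log-concave. As an illustration, sums of $n\gg\log d$ isotropic log-concave vectors with bounded subgaussian constant have asymptotically the Gaussian expectation in every norm.
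\end{abstract}

\section{Introduction}

Stein's identity states that a standard Gaussian vector $N$ satisfies $\Cov[N,f(N)]=\E[\nabla f(N)]$ for all smooth $f$. If $X$ is a real random variable whose density $p$ is positive on an interval and zero outside it, the corresponding formula is
\begin{equation}\label{eq:1d}
\Cov[h(X),f(X)]=\E\big[\Gamma_1h(X)f'(X)\big],\qquad
\Gamma_1h(x)=\frac{1}{p(x)}\,\E\big[(h(X)-\E h(X))\,\mathbb{I}[X>x]\big].
\end{equation}
Ernst, Reinert and Swan \cite{ERS} placed $\Gamma_1h$ at the head of a sequence of weights which yields covariance expansions of every order, extending those of Papathanasiou \cite{Pap} and of Houdr\'e and Kagan \cite{HK}. Up to sign, $\Gamma_1$ is the inverse of the Stein operator of $p$, and for $h=\mathrm{Id}$ it gives the Stein kernel. They point to the higher order Stein kernels of \cite{FatHO} as a direction for further study. The usefulness of such identities depends on the size of the weights. In dimension one this can be read from \eqref{eq:1d}, see \cite{Sau}. In higher dimension the weights are not unique, there is no comparable formula, and their existence is already a problem \cite{CFP,MRRS}.

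\medskip

\noindent\textbf{Notation:} We write $|\cdot|$ for the Euclidean or Hilbert--Schmidt norm and $\langle A,B\rangle=\tr(A^TB)$. The operator norm is $\|A\|_\op$, and its dual is the nuclear norm $\|A\|_*=\tr\,(AA^T)^{1/2}$. The letter $N$ denotes a standard Gaussian vector of the appropriate dimension, independent of everything else, and $\gamma$ is its density. The \emph{subgaussian constant} $\sigma(Z)$ of an integrable random vector $Z$ is the least $\sigma\in[0,\infty]$ such that
\[
\E\exp\big(\theta\cdot(Z-\E Z)\big)\le\exp(\sigma^2|\theta|^2/2)\quad\text{for all }\theta.
\]
The target $X$ has a density $p$ on $\R^d$. For a matrix field $\Gamma$ we let $\|\Gamma\|_\infty$ be the essential supremum of $\|\Gamma(X)\|_\op$. The class $\mathcal F_n$ consists of the $C^n$ functions on $\R^d$ whose derivatives of orders $0,\dots,n$ lie in $L^2(p)$, and $\nabla^kf$ is viewed as a vector in $\R^{d^k}$. A \emph{Stein kernel} of a centred $X$ is a $d\times d$ matrix field $\tau$ with $\E[Xf(X)]=\E[\tau(X)\nabla f(X)]$ for $f\in\mathcal F_1$. The letters $C,C_0,C_1,c$ denote universal constants, and $C$ may change from one statement to the next.

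\medskip

The following bounds are the closest to our subject.

\begin{thm}[Known bounds on Stein kernels]\label{thm:known}
Let $X$ be centred.
\begin{enumerate}
\item If $X$ has Poincar\'e constant $C_P$, it has a Stein kernel with $\E|\tau(X)|^2\le C_P\,\E|X|^2$ \cite{CFP}.
\item If $p=e^{-V}$ with $\nabla^2V\ge\varepsilon I$, it has a Stein kernel with $\|\tau\|_\infty\le1/\varepsilon$ \cite{FatMM}.
\item If $p$ is log-concave and supported in a ball of radius $R$, it has a Stein kernel with $\|\tau\|_\infty\le CR^2$ \cite{Kla,FatMM,MS}.
\end{enumerate}
\end{thm}

For isotropic log-concave targets, the first bound has the optimal order $d$ since the solution of the Kannan--Lov\'asz--Simonovits conjecture \cite{BKL,BK}, but it only controls an average. Uniform bounds are more powerful, for instance because they give access to matrix concentration inequalities \cite{MS}. They are available in items 2 and 3, and for Lipschitz images of Gaussian vectors \cite{MS}. However, uniform convexity fails for every convex body, and the bound in item 3 is at least of order $d$ in isotropic position. The obvious obstruction to a bounded kernel is of a much weaker kind: such a kernel forces all one-dimensional marginals to be subgaussian (Lemma \ref{lma:converse}).

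Our main result is that, for log-concave targets, there is no other obstruction. The same is true for the weights of all orders and for all subgaussian $h$.

\begin{thm}\label{thm:main}
Let $X$ have a log-concave density on $\R^d$.
\begin{enumerate}
\item If $X$ is centred, it has a bounded Stein kernel if and only if $\sigma(X)<\infty$, and
\begin{equation}\label{eq:mainkernel}
\sigma(X)^2\le\inf_\tau\|\tau\|_\infty\le C\sigma(X)^2,
\end{equation}
where the infimum runs over all Stein kernels.
\item Suppose that $\sigma(X)<\infty$, and let $h:\R^d\to\R^m$ be measurable with $\sigma(h(X))<\infty$. There are weights $\Gamma_kh:\R^d\to\R^{m\times d^k}$, $k\ge1$, with
\[
\|\Gamma_kh\|_\infty\le\sigma(h(X))\,\big(C\sigma(X)\big)^k,
\]
such that, for all $n\ge0$ and $f\in\mathcal F_{n+1}$,
\begin{equation}\label{eq:expansion}
\Cov[h(X),f(X)]=\sum_{k=1}^n\E[\Gamma_kh(X)]\,\E[\nabla^kf(X)]+\E\big[\Gamma_{n+1}h(X)\,\nabla^{n+1}f(X)\big].
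\end{equation}
\end{enumerate}
\end{thm}

We prove the bounds in terms of the logarithmic Sobolev constant $\rho(X)$. At first order they read $\|\Gamma_1h\|_\infty\le8\sqrt{\rho(X)}\,\sigma(h(X))$. The recent theorem of OpenAI \cite{OAI}, quoted as Theorem \ref{thm:oai}, is used only at the end, to replace $\rho(X)$ by $\sigma(X)^2$. For $m=1$ the first order bound is, up to the constant, dual to the known fact that a logarithmic Sobolev inequality implies Gaussian isoperimetry under log-concavity \cite{BL,Led}. Applying that fact to each coordinate of $h$ loses a factor $\sqrt m$, which is $\sqrt d$ for the Stein kernel. The difficulty is to treat all coordinates at once.

The argument runs as follows. By duality we must bound $\E[(h(X)-\E h(X))\cdot F(X)]$ by $\E\|DF(X)\|_*$ for vector-valued $F$. Conditionally on a noisy observation of $X$, the target is a Lipschitz image of a Gaussian vector, and there such a bound can be proved. But $h(X)$ need not remain subgaussian under this conditioning. We therefore eliminate $h$ first, in favour of an integral of mutual informations which depends only on the law of $F(X)$. Mutual information is an average of entropies, so that the logarithmic Sobolev inequality controls its loss under conditioning.

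\medskip

Section \ref{sec:exp} presents the ingredients and the expansion in abstract form (Theorem \ref{thm:abstract}). Section \ref{sec:weights} evaluates the constants for several classes of targets and gives illustrations. The proofs are collected in the Appendix.

\section{Expansions with bounded weights}\label{sec:exp}

Write $\Ent[G]=\E[G\log G]-\E[G]\log\E[G]$. The hypothesis below is of the type used in localization schemes \cite{CE}.

\medskip

\noindent\textbf{Assumption A.} There are a random vector $Y$, defined jointly with $X$, and constants $K,L$ such that:
\begin{enumerate}
\item[(A1)] for almost every $y$, the law of $X$ given $Y=y$ is the image of a standard Gaussian law under an $L$-Lipschitz map;
\item[(A2)] $\Ent[g(X)]\le K\,\E\big[\Ent[g(X)\mid Y]\big]$ for every Borel function $g$ which is bounded above and below by positive constants.
\end{enumerate}

\subsection{An information integral}

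For a square integrable random vector $Z$ in $\R^m$, its \emph{maximal covariance} is
\[
M(Z)=\sup\E[Z\cdot G],
\]
the supremum being over all couplings of $Z$ with a standard Gaussian vector $G$. It is unchanged by translations and isometric embeddings, it is positively homogeneous, and
\begin{equation}\label{eq:Mlip}
|M(Z)-M(Z')|\le\big(m\,\E|Z-Z'|^2\big)^{1/2}.
\end{equation}
If $Z$ takes finitely many values $v_i$ with probabilities $\pi_i$, Kantorovich duality gives
\begin{equation}\label{eq:kant}
M(Z)=\inf_a\Big\{\E\max_i(v_i\cdot N+a_i)-\sum_i\pi_ia_i\Big\}.
\end{equation}
For bounded $Z$, let $I_Z(s)$ be the mutual information between $Z$ and $sZ+N$, and set
\begin{equation}\label{eq:J}
J(Z)=\int_0^\infty I_Z(s)\,\frac{\mathrm ds}{s^2}.
\end{equation}

\begin{lma}\label{lma:info}
Let $Z$ be bounded. Then $J(Z)\le2M(Z)$. Moreover, for every centred subgaussian vector $U$ in $\R^m$ defined jointly with $Z$,
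\[
\E[U\cdot Z]\le2\,\sigma(U)\,J(Z).
\]
\end{lma}

This lemma is a form of Talagrand's majorizing measure theorem, and its ideas are not ours. The first inequality follows Zadik's Bayesian proof \cite{Zad}. The second is a chaining of mutual information in the sense of \cite{AAV}; see also \cite{Liu,vH}. We include the short proofs to fix the constants.

\subsection{A Gaussian inequality}

The second ingredient concerns the Gaussian target only. It serves here as a tool, and is proved in full.

\begin{prop}\label{prop:gauss}
If $F:\R^n\to\R^m$ is bounded and Lipschitz, then $M(F(N))\le\E\|DF(N)\|_*$.
\end{prop}

For $m=1$ this is the Gaussian isoperimetric inequality. Applied to approximations of maps with equidistant values, it corresponds to the multi-bubble inequality of Milman and Neeman \cite{MN}. We follow the semigroup scheme of Bakry and Ledoux \cite{BL}, and this requires two lemmas. For a positive semidefinite matrix $H$ and a vector or matrix $\xi$, write $|\xi|_H^2=\tr(\xi^TH\xi)$.

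\begin{lma}\label{lma:hodge}
Let $\varphi\in C^\infty(\R^q)$ be such that $H=\nabla^2\varphi$ is bounded and uniformly positive definite, and let $A$ be a $q\times q$ matrix. There are a vector field $\xi$ and a function $\psi\in H^1_{\mathrm{loc}}$ such that
\[
H(x)\big(Ax-\xi(x)\big)=\nabla\psi(x)\quad\text{and}\quad\int|\xi|_H^2\,\gamma\le\int|A|_H^2\,\gamma.
\]
\end{lma}

The proof is by H\"ormander's $L^2$ method \cite{Hor}. The estimate is akin to the Brascamp--Lieb inequality on partitions of Milman and Xu \cite{MX}. Reilly-type identities and moment inequalities also appear in recent work on the multi-bubble problem \cite{MB}.

For $a\in\R^q$ and a positive semidefinite $q\times q$ matrix $\Sigma$, let $Z\sim\mathcal N(0,\Sigma)$ and put
\begin{equation}\label{eq:Phi}
u(a,\Sigma)=\E\max(0,a_1+Z_1,\dots,a_q+Z_q),\qquad\Phi(\pi,\Sigma)=\min_a\{u(a,\Sigma)-\pi\cdot a\}.
\end{equation}
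Here $\pi$ lies in the open simplex $\{\pi_i>0,\ \sum_i\pi_i<1\}$. By \eqref{eq:kant}, $\Phi(\pi,\Sigma)$ is the maximal covariance of a vector which equals $v_i$ with probability $\pi_i$ and $0$ otherwise, whenever $\Sigma$ is the Gram matrix of $v_1,\dots,v_q$.

\begin{lma}\label{lma:concave}
The function $\Sigma\mapsto\Phi(\pi,\Sigma)$ is concave.
\end{lma}

\subsection{The expansion}

To pass from one weight to the next we use an inequality for matrix fields. If $A:\R^d\to\R^{m\times r}$, let $\nabla A$ be the $m\times rd$ matrix $(\partial_1A\,|\cdots|\,\partial_dA)$.

\begin{lma}\label{lma:cheeger}
Under Assumption A, every $A\in C_c^\infty(\R^d;\R^{m\times r})$ satisfies
\[
\E\|A(X)-\E A(X)\|_*\le C_1KL\,\E\|\nabla A(X)\|_*.
\]
\end{lma}

We can now state the abstract result.

\begin{thm}\label{thm:abstract}
Suppose that Assumption A holds, and let $h:\R^d\to\R^m$ be measurable with $\sigma(h(X))<\infty$. Then
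\begin{equation}\label{eq:dual}
\big|\E[(h(X)-\E h(X))\cdot F(X)]\big|\le4KL\,\sigma(h(X))\,\E\|DF(X)\|_*
\end{equation}
for all $F\in C_c^\infty(\R^d;\R^m)$. There are weights for which \eqref{eq:expansion} holds for all $n\ge0$ and $f\in\mathcal F_{n+1}$, and
\begin{equation}\label{eq:weights}
\|\Gamma_kh\|_\infty\le4KL\,(C_1KL)^{k-1}\,\sigma(h(X)),\qquad k\ge1.
\end{equation}
\end{thm}

\begin{rmk}
If $f$ lies in every $\mathcal F_n$ and $\limsup_n(\E|\nabla^nf(X)|)^{1/n}<1/(C_1KL)$, then the remainder in \eqref{eq:expansion} tends to zero and the expansion becomes an infinite one. Geometric bounds on the weights are the best one can expect. Indeed, let $X$ be uniform on $[0,1]$, $h=\mathrm{Id}$ and $f(x)=\sin2\pi x$. All derivatives of $f$ have mean zero and the covariance is $-1/(2\pi)$, so that $\|\Gamma_kh\|_\infty\ge(2\pi)^{-k-1}$.
\end{rmk}

\begin{rmk}
The weights come from the Hahn--Banach theorem and are not explicit. We do not claim that the resulting Stein kernel is symmetric or positive semidefinite. In dimension one, $\Gamma_1h$ is the weight \eqref{eq:1d}. For $k\ge2$ our weights are obtained by iterating the inverse Stein operator, as in \cite{FatHO}, and they differ from the weights of the alternating expansion in \cite{ERS}.
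\end{rmk}

\section{About the size of the weights}\label{sec:weights}

\subsection{Targets with a logarithmic Sobolev inequality}

Let $\rho(X)$ be the least $\rho$ such that $\Ent[f(X)^2]\le2\rho\,\E|\nabla f(X)|^2$ for all $f\in C_c^\infty$.

\begin{prop}\label{prop:assumption}
Assumption A holds in the following two cases.
\begin{enumerate}
\item $p=e^{-V}$, where $V:\R^d\to\R\cup\{+\infty\}$ is such that $V+b|x|^2/2$ is convex for some $b\ge0$, and $\rho=\rho(X)<\infty$. One may take $KL=2\sqrt{\rho(1+b\rho)}$.
\item $X=X_0+\sqrt sN$, where $s>0$ and $X_0$ is any random vector with $\rho=\rho(X_0)<\infty$. One may take $KL=(\rho+s)/\sqrt s$.
\end{enumerate}
\end{prop}

Herbst's argument gives $\sigma(X)^2\le\rho(X)$. A centred target therefore has a Stein kernel with
\[
\|\tau\|_\infty\le8\rho\sqrt{1+b\rho}\quad\text{in case 1},\qquad\|\tau\|_\infty\le4(\rho+s)^{3/2}/\sqrt s\quad\text{in case 2}.
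\]
Neither case requires log-concavity, and the second makes no regularity assumption on $X_0$.

\subsection{Log-concave targets and Stein kernels}

The lower bound in \eqref{eq:mainkernel} is standard and holds for any target.

\begin{lma}\label{lma:converse}
If a centred vector $X$ has a bounded Stein kernel $\tau$, then $\sigma(X)^2\le\|\tau\|_\infty$.
\end{lma}

For the upper bound we use the following solution of a conjecture of Bizeul \cite{Biz}.

\begin{thm}[OpenAI \cite{OAI}]\label{thm:oai}
Every random vector $X$ with a log-concave density on $\R^d$ satisfies $\rho(X)\le C_0\,\sigma(X)^2$.
\end{thm}

Together with Theorem \ref{thm:abstract} and Proposition \ref{prop:assumption}, these two statements give Theorem \ref{thm:main}. Taking $h=\mathrm{Id}$ in Lemma \ref{lma:converse} shows that the factor $\sigma(X)$ in the bound on $\Gamma_1h$ is optimal, up to a universal constant, for every single target.

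\begin{rmk}
Let $h=\mathrm{Id}$ and $n\ge2$, and suppose that the moments of $X$ agree with those of $N$ up to order $n$. Testing \eqref{eq:expansion} on polynomials of increasing degree shows that $\E[\Gamma_kh(X)]$ acts on symmetric tensors as the cumulant of order $k+1$ divided by $k!$. Hence
\[
\E[Xf(X)-\nabla f(X)]=\E[\Gamma_nh(X)\nabla^nf(X)].
\]
Apart from the symmetry in all indices required in \cite{FatHO}, this is the definition of a Stein kernel of order $n$. The bounds in \cite{FatHO} are in mean square, whereas here $\|\Gamma_nh\|_\infty\le(C\sigma(X))^{n+1}$.
\end{rmk}

\subsection{Illustrations}

\begin{exm}[Convex subsets of the cube]
Let $X$ be uniform on a convex subset of $[-1,1]^d$ which has at least half the volume of the cube. Let $X'$ be an independent copy, and let $U,U'$ be independent and uniform on the cube. Then
\[
\E e^{\theta\cdot(X-\E X)}\le\E\cosh\big(\theta\cdot(X-X')\big)\le1+4\big(\E\cosh(\theta\cdot(U-U'))-1\big)\le e^{4|\theta|^2/3}.
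\]
Thus $X-\E X$ has a Stein kernel bounded by a universal constant. The bound given by Theorem \ref{thm:known} is of order $d$.
\end{exm}

\begin{exm}[Log-concavity cannot be dropped]
Let $X=\pm a+N$ on $\R$, with a fair random sign. Then $\sigma(X)^2\le1+a^2$, while \eqref{eq:1d} gives $\tau(0)\ge ae^{a^2/2}$.
\end{exm}

Our last illustration is a central limit theorem with a relative error. For a bounded set $T\subset\R^d$, let $w(T)=\E\sup_{t\in T}t\cdot N$ be its Gaussian width.

\begin{cor}\label{cor:clt}
Let $X_1,\dots,X_n$ be independent copies of a centred log-concave vector $X$ with identity covariance, and let $S=n^{-1/2}\sum_iX_i$. For every bounded set $T\subset\R^d$,
\[
\Big|\E\sup_{t\in T}t\cdot S-w(T)\Big|\le C\sigma(X)^2\sqrt{\frac{\log(2d)}{n}}\;w(T).
\]
\end{cor}

So if $\sigma(X)$ stays bounded and $n/\log(2d)\to\infty$, then $\E\|S\|/\E\|N\|\to1$ uniformly over all norms. At least of order $\log d$ summands are needed. Indeed, for $X$ uniform on $[-\sqrt3,\sqrt3]^d$ the maximum norm of $S$ is at most $\sqrt{3n}$, while that of $N$ is of order $\sqrt{\log d}$.

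\appendix
\section{Proofs}

\begin{proof}[Proof of Lemma \ref{lma:info}]
Let $e(s)=\E|Z-\E[Z\mid sZ+N]|^2$, so that $e(s)\le\min(\E|Z|^2,m/s^2)$. The identity of Guo, Shamai and Verd\'u \cite{GSV} reads $I_Z(s)=\int_0^sr\,e(r)\dd r$. By Tonelli's theorem,
\begin{equation}\label{eq:Je}
J(Z)=\int_0^\infty e(s)\dd s<\infty.
\end{equation}

For the first inequality, suppose that $Z$ takes finitely many values $v_i$, and fix numbers $a_i$. Let
\[
\ell(s)=\max_i\big\{v_i\cdot N+a_i-s|v_i-Z|^2/2\big\},
\]
and let $\widehat Z_s=v_i$ for the smallest maximizing index $i$. Expanding the square shows that $\widehat Z_s$ is a function of $sZ+N$. Hence $e(s)\le\E|\widehat Z_s-Z|^2$. The function $\ell$ is piecewise affine with derivative $-|\widehat Z_s-Z|^2/2$. On the event $Z=v_i$ it is bounded below by $Z\cdot N+a_i$. Since $\E[Z\cdot N]=0$,
\[
\frac12J(Z)\le\E[\ell(0)-\ell(\infty)]\le\E\max_i(v_i\cdot N+a_i)-\sum_i\pi_ia_i,
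\]
and \eqref{eq:kant} gives $J(Z)\le2M(Z)$. A general bounded $Z$ is a uniform limit of finitely valued vectors. We conclude by \eqref{eq:Mlip}, the weak lower semicontinuity of mutual information and Fatou's lemma.

For the second inequality we may assume $\sigma(U)=1$. Let $B$ be a Brownian motion independent of $(U,Z)$, and let $Z_s$ be the conditional expectation of $Z$ given the path $(tZ+B_t)_{t\le s^2}$. The endpoint of this path is a sufficient statistic for $Z$. So the path has mutual information $I_Z(s)$ with $Z$, and $\E|Z-Z_s|^2=e(s)$. The martingale $Z_s$ tends in $L^2$ to $\E Z$ as $s\to0$, and to $Z$ as $s\to\infty$.

Put $D=Z_{3s}-Z_s$. Then $\E|D|^2=e(s)-e(3s)$, and by data processing the mutual information between $U$ and $D$ is at most $I_Z(3s)$. Under the product of the laws of $U$ and $D$, the variable $\exp(\lambda U\cdot D-\lambda^2|D|^2/2)$ has mean at most one. The variational formula for relative entropy therefore gives
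\[
\lambda\,\E[U\cdot D]-\lambda^2\,\E|D|^2/2\le I_Z(3s).
\]
With $\lambda=3s$ this becomes
\[
\E[U\cdot Z_{3s}]-\E[U\cdot Z_s]\le\frac{I_Z(3s)}{3s}+\frac{3s}2\big(e(s)-e(3s)\big).
\]
Integrate against $\mathrm ds/s$ over $(\varepsilon,1/\varepsilon)$ and let $\varepsilon\to0$. The left side tends to $(\log3)\,\E[U\cdot Z]$. By \eqref{eq:J} and \eqref{eq:Je}, each of the two terms on the right contributes $J(Z)$. Since $\log3>1$, the claim follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lma:hodge}]
Repeated indices are summed. For a field $W$ of antisymmetric $q\times q$ matrices, put $\Omega=HW+WH$ and
\[
(\delta W)_i=x_kW_{ik}-\partial_kW_{ik},\qquad(\mathcal DW)_{ikl}=\partial_i\Omega_{kl}+\partial_k\Omega_{li}+\partial_l\Omega_{ik}.
\]
In $\mathcal DW$ the terms containing derivatives of $H$ cancel, because $\nabla^3\varphi$ is symmetric.

\emph{Step 1: an a priori estimate.} Let $W$ be smooth and compactly supported, and let $w=\delta W$. We have $\partial_kw_j=W_{jk}+(x_l-\partial_l)\partial_kW_{jl}$. Two Gaussian integrations by parts give
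\begin{equation}\label{eq:bochner}
\int|w|_H^2\,\gamma=\int W_{ik}H_{ij}\,\partial_kw_j\,\gamma=\int\big(|W|_H^2+Q\big)\gamma,\qquad Q=H_{ij}\,\partial_lW_{ik}\,\partial_kW_{jl}.
\end{equation}
The two terms with a derivative of $H$ vanish, since $\partial_kH_{ij}W_{ik}=0$ and $\partial_lH_{ij}\,\partial_kW_{jl}=0$.

At a given point, rotate the coordinates so that $H=\mathrm{diag}(\lambda_1,\dots,\lambda_q)$. The terms of $Q$ with $k=l$ are nonnegative. The other terms involve three distinct indices. The triple $\{1,2,3\}$, say, contributes $-2r(z)$, where
\[
z=(\partial_1W_{23},\,\partial_2W_{31},\,\partial_3W_{12}),\qquad r(z)=\lambda_1z_2z_3+\lambda_2z_3z_1+\lambda_3z_1z_2.
\]
Moreover
\[
E:=(\mathcal DW)_{123}=\lambda_1(z_2+z_3)+\lambda_2(z_3+z_1)+\lambda_3(z_1+z_2).
\]
Let $\lambda=\lambda_1+\lambda_2+\lambda_3$, and let $t$ be the median of $z_1,z_2,z_3$. Then
\[
0\ge r(z_1-t,z_2-t,z_3-t)=r(z)-tE+\lambda t^2,
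\]
so that $r(z)\le E^2/(4\lambda)$. Thus $Q\ge-\kappa|\mathcal DW|^2$, with $\kappa$ depending only on the lower bound of $H$. By \eqref{eq:bochner},
\begin{equation}\label{eq:apriori}
\int|W|_H^2\,\gamma\le\int|\delta W|_H^2\,\gamma+\kappa\int|\mathcal DW|^2\,\gamma.
\end{equation}

This extends to every $W\in L^2(\gamma)$ for which the distributions $\delta W$ and $\mathcal DW$ lie in $L^2(\gamma)$. Indeed, both operators are of first order, with smooth coefficients and bounded principal part. Multiplication by a cutoff $\chi(x/R)$ therefore approximates $W$ in the graph norm. For compactly supported $W$, Friedrichs' lemma shows that mollification does the same.

\emph{Step 2: duality.} We equip vector and matrix fields with the Hilbert norm $(\int|\cdot|_H^2\,\gamma)^{1/2}$. Let $W_0$ be antisymmetric, smooth and compactly supported. Among antisymmetric fields, let $W$ be its projection on the orthogonal complement of the closed subspace $\ker\delta$. Then $\delta W=\delta W_0$. For every smooth, compactly supported, alternating tensor $\Theta$, the field $\gamma^{-1}\partial_l\Theta_{ikl}$ lies in $\ker\delta$. Orthogonality to these fields means that $\mathcal DW=0$. Hence \eqref{eq:apriori} gives $\int|W|_H^2\gamma\le\int|\delta W_0|_H^2\gamma$.

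Now integrate by parts against $\chi(x/R)HAx$ and let $R\to\infty$. The term with $\nabla^3\varphi$ vanishes again, and we obtain
\[
\Big|\int\delta W_0\cdot HAx\,\gamma\Big|=\Big|\int\tr(W^THA)\,\gamma\Big|\le\Big(\int|\delta W_0|_H^2\,\gamma\Big)^{1/2}\Big(\int|A|_H^2\,\gamma\Big)^{1/2}.
\]
Let $\xi$ be the projection of the field $Ax$ on the closure of the space of all fields $\delta W_0$. The last display gives $\int|\xi|_H^2\gamma\le\int|A|_H^2\gamma$. The field $\zeta=H(Ax-\xi)$ satisfies $\int\zeta_i\,\partial_k(\gamma W_{0,ik})=0$ for all $W_0$. So it is curl free on $\R^q$, and it is the gradient of some $\psi\in H^1_{\mathrm{loc}}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lma:concave}]
The function $\Phi$ is continuous in $\Sigma$, so it suffices to treat positive definite $\Sigma$. There $u$ is smooth and solves the heat equation $\partial_\Sigma u=\frac12\nabla_a^2u$. The matrix $\nabla_a^2u$ is positive definite, since there is no direction along which the convex function $\max(0,a_1,\dots,a_q)$ is affine on every line. Also $u(a,\Sigma)-\pi\cdot a\to\infty$ as $|a|\to\infty$. The minimizer $a$ in \eqref{eq:Phi} is therefore unique and smooth in $(\pi,\Sigma)$.

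Write $\Sigma=VV^T$, where $V$ is invertible with rows $v_i$. Any symmetric perturbation of $\Sigma$ has the form $VAV^T$ with $A$ symmetric. Let $\Phi''$ be the second derivative of $\Phi$ in this direction, and put
\[
\varphi(x)=\max(0,\,v_1\cdot x+a_1,\dots,v_q\cdot x+a_q),\qquad\omega(y)=\E\varphi(y+N).
\]
Let $H=\nabla^2\varphi$, a positive semidefinite matrix measure, and let $\Delta_A=A_{ij}\partial_i\partial_j$. Differentiating the minimum twice and using the heat equation, we find at $y=0$ that
\[
4\Phi''=\min_{b\in\R^q}\big\{\Delta_A^2\omega-2\,b\cdot\nabla\Delta_A\omega+b^T\nabla^2\omega\,b\big\}.
\]
In each term, put two derivatives on $\varphi$ and the others on the Gaussian density. This gives
\begin{equation}\label{eq:second}
4\Phi''=\min_b\int\gamma\,|Ax-b|_H^2-\beta,\qquad\beta=\int\gamma\,|A|_H^2=\E[\nabla\varphi(N)\cdot A^2N].
\end{equation}

Let $\varphi_\varepsilon$ be the mollification of $\varphi$ at scale $\varepsilon$, plus $\varepsilon|x|^2/2$. Lemma \ref{lma:hodge} applies to it and yields $\xi_\varepsilon$ and $\psi_\varepsilon$. The Hessians $H_\varepsilon$ converge to $H$ as measures on compact sets, and $\beta_\varepsilon:=\int|A|^2_{H_\varepsilon}\gamma\to\beta$. We have
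\[
|\nabla\psi_\varepsilon|\le|H_\varepsilon Ax|+(\tr H_\varepsilon)^{1/2}\,|\xi_\varepsilon|_{H_\varepsilon},
\]
so these gradients are bounded in $L^1_{\mathrm{loc}}$. After subtracting constants and passing to a subsequence, $\psi_\varepsilon\to\psi$ in $L^1_{\mathrm{loc}}$. Apply the Cauchy--Schwarz inequality to $\int w\cdot H_\varepsilon\xi_\varepsilon\,\gamma$ and let $\varepsilon\to0$. For every smooth compactly supported field $w$ we get, in the sense of distributions,
\begin{equation}\label{eq:limit}
\Big|\int\gamma\,w\cdot(HAx-\nabla\psi)\Big|\le\Big(\beta\int\gamma\,|w|_H^2\Big)^{1/2}.
\end{equation}

The function $\varphi$ is affine on each of $q+1$ open convex cells, with gradients $0,v_1,\dots,v_q$, and the cells cover $\R^q$ up to a null set. Since $H$ vanishes on each cell, \eqref{eq:limit} shows that $\psi$ is constant there. As $V$ is invertible, there is a vector $b$ such that $\psi-b\cdot\nabla\varphi$ is almost everywhere constant. Thus $\nabla\psi=Hb$. Take $w=\chi\,(Ax-b)$ in \eqref{eq:limit}, where $0\le\chi\le1$ is a cutoff. This gives $\int\gamma\chi\,|Ax-b|_H^2\le\beta$. Letting $\chi$ increase to $1$, we conclude from \eqref{eq:second} that $\Phi''\le0$.
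\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:gauss}]
First let $F$ be a Borel map which takes the values $0,v_1,\dots,v_q$, each on a set of positive measure. Suppose that the Gram matrix $\Sigma$ of the $v_i$ is positive definite. Write $\Phi(\pi)=\Phi(\pi,\Sigma)$, and let $\Lambda=\Lambda(\pi)$ be the matrix $\nabla_a^2u$ at the minimizer in \eqref{eq:Phi}. Then
\[
\nabla_\pi^2\Phi=-\Lambda^{-1},\qquad\partial_\Sigma\Phi=\tfrac12\Lambda,\qquad\langle\Lambda,\Sigma\rangle=\Phi.
\]
The last identity holds because $\Phi$ is homogeneous of degree $1/2$ in $\Sigma$. By Lemma \ref{lma:concave}, every positive semidefinite $\Sigma'$ satisfies
\begin{equation}\label{eq:tangent}
\Phi(\pi,\Sigma')\le\tfrac12\Phi(\pi)+\tfrac12\langle\Lambda,\Sigma'\rangle.
\end{equation}

Consider disjoint sets $E_1,\dots,E_q\subset\R^n$ with Gaussian measures $\pi_i$. Let $P$ be the $q\times n$ matrix with rows $\E[N\,\mathbb I[N\in E_i]]$, and let $g_i$ be the rows of $\Lambda^{-1}P$. The vector $Z=\sum_ig_i\,\mathbb I[N\in E_i]$ has $\E[Z\cdot N]=\tr(P^T\Lambda^{-1}P)$. This is at most $M(Z)=\Phi(\pi,\Sigma')$, where $\Sigma'=\Lambda^{-1}PP^T\Lambda^{-1}$. So \eqref{eq:tangent} gives
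\begin{equation}\label{eq:moment}
\tr(P^T\Lambda^{-1}P)\le\Phi(\pi).
\end{equation}

For $t<1$, let $\pi_t(x)$ be the vector of the probabilities that $F(x+\sqrt{1-t}\,N)=v_i$. It lies in the open simplex. Its Jacobian is $P/\sqrt{1-t}$, where $P$ corresponds to the sets $E_i=\{z:F(x+\sqrt{1-t}\,z)=v_i\}$. If $B$ is a Brownian motion, then $\pi_t(B_t)$ is a martingale. By It\^o's formula and \eqref{eq:moment}, the drift of $\Phi(\pi_t(B_t))$ is at least $-\Phi(\pi_t(B_t))/(2(1-t))$. Hence $\Phi(\pi_t(B_t))/\sqrt{1-t}$ is a local submartingale. It is bounded on compact subintervals of $[0,1)$, so it is a submartingale. In other words,
\begin{equation}\label{eq:noise}
M(F(N))\le\frac1{\sqrt{1-t}}\int M\big(F(\sqrt t\,y+\sqrt{1-t}\,N)\big)\,\gamma(y)\dd y.
\end{equation}

By translation, \eqref{eq:noise} holds whenever the values of $F$ are affinely independent. Arbitrary values $v_i$ can be replaced by $(v_i,\varepsilon e_i)$, with $(e_i)$ an orthonormal family. By \eqref{eq:Mlip}, the inequality then holds for all finitely valued $F$, and by uniform approximation for all bounded Borel $F$.

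Finally let $F$ be bounded and Lipschitz. At every point $y$ of differentiability,
\[
\frac{F(\sqrt t\,y+\sqrt{1-t}\,N)-F(y)}{\sqrt{1-t}}\longrightarrow DF(y)N\qquad\text{as }t\to1,
\]
and the quotient is bounded by a constant times $|y|+|N|$. By \eqref{eq:Mlip} and dominated convergence, the right side of \eqref{eq:noise} tends to $\int M(DF(y)N)\gamma(y)\dd y$. For any matrix $A$ we have $M(AN)\le\|A\|_*$, because the cross-covariance of two standard Gaussian vectors has operator norm at most one.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lma:cheeger}]
We transfer a variance inequality through the Mazur map, as in \cite{Oza}. For a matrix $B$ with polar decomposition $B=OR$, put $\mathcal M(B)=OR^{1/2}$. By \cite{Ric}, $\mathcal M$ is $1/2$-H\"older on the unit ball of the trace class, and its inverse is Lipschitz on the unit ball of the Hilbert--Schmidt class. By homogeneity, for matrices of any size,
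\begin{align*}
|\mathcal M(B)-\mathcal M(B')|^2&\le c\,\|B-B'\|_*,\\
\|B-B'\|_*&\le c\,|\mathcal M(B)-\mathcal M(B')|\,(\|B\|_*+\|B'\|_*)^{1/2}.
\end{align*}

Taking $g=1+\varepsilon f$ in (A2) and letting $\varepsilon\to0$ gives $\Var[f(X)]\le K\,\E\Var[f(X)\mid Y]$ for bounded $f$. Let $X'$ be an independent copy of $X$, and let $X''$ be a conditionally independent copy given $Y$. Put $B(x)=A(x)-\E A(X)$ and $\alpha=\E\|B(X)\|_*$. By Jensen's inequality, $\alpha\le\E\|B(X)-B(X')\|_*$. Apply the Cauchy--Schwarz inequality, and then the variance inequality to each entry of $\mathcal M(B)$:
\begin{align*}
\alpha^2&\le2c^2\alpha\,\E|\mathcal M(B(X))-\mathcal M(B(X'))|^2\\
&\le2c^2K\alpha\,\E|\mathcal M(B(X))-\mathcal M(B(X''))|^2\le2c^3K\alpha\,\E\|A(X)-A(X'')\|_*.
\end{align*}

Given $Y$, write $X=T(N)$ and $X''=T(N')$ with $T$ as in (A1). The Maurey--Pisier inequality \cite{Pis} states that $\E\|G(N)-G(N')\|\le\frac\pi2\E\|DG(N)N'\|$ for Lipschitz maps $G$ into a finite-dimensional normed space. For $G=A\circ T$ we have $DG(N)N'=\sum_jw_j\,\partial_jA(X)$ with $w=DT(N)N'$. Given $N$, the vector $w$ is centred with covariance at most $L^2I$. Since $S\mapsto\tr\,S^{1/2}$ is concave and increasing, the conditional mean of $\|DG(N)N'\|_*$ is at most
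\[
L\,\tr\Big(\sum_j\partial_jA(X)\,\partial_jA(X)^T\Big)^{1/2}=L\,\|\nabla A(X)\|_*.
\]
The lemma follows with $C_1=\pi c^3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:abstract}]
Fix $F\in C_c^\infty(\R^d;\R^m)$ and put $Z=F(X)$. Let $Z^y$ have the law of $Z$ given $Y=y$. For $s>0$ and $z\in\R^m$, the function $g_z(x)=\gamma(z-sF(x))$ is the density of $sZ+N$ at $z$ given $X=x$. It is bounded above and below by positive constants. By the definition of mutual information,
\[
I_Z(s)=\int\Ent[g_z(X)]\dd z,\qquad I_{Z^y}(s)=\int\Ent[g_z(X)\mid Y=y]\dd z.
\]
Apply (A2) for each $z$ and $s$, and integrate against $\mathrm dz\,\mathrm ds/s^2$. With $P_Y$ the law of $Y$, we obtain
\begin{equation}\label{eq:transfer}
J(Z)\le K\int J(Z^y)\,P_Y(\mathrm dy).
\end{equation}
By (A1), $Z^y$ has the law of $F(T(N))$ for an $L$-Lipschitz map $T$. Almost everywhere, $\|D(F\circ T)\|_*\le L\|(DF)\circ T\|_*$. So Lemma \ref{lma:info} and Proposition \ref{prop:gauss} give
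\[
J(Z^y)\le2M(Z^y)\le2L\,\E\big[\|DF(X)\|_*\mid Y=y\big].
\]
With \eqref{eq:transfer}, this shows that $J(Z)\le2KL\,\E\|DF(X)\|_*$. The second part of Lemma \ref{lma:info}, applied to $U=\pm(h(X)-\E h(X))$, now gives \eqref{eq:dual}.

Consider the space of $m\times d$ matrix fields with the norm $\E\|\cdot\|_*$. Its dual is the space of bounded fields with the norm $\|\cdot\|_\infty$. By \eqref{eq:dual}, the map $DF\mapsto\E[(h(X)-\E h(X))\cdot F(X)]$ is a well defined bounded linear functional on a subspace. The Hahn--Banach theorem provides a field $\Gamma_1h$ such that $\|\Gamma_1h\|_\infty\le4KL\,\sigma(h(X))$ and
\begin{equation}\label{eq:first}
\E[(h(X)-\E h(X))\cdot F(X)]=\E\langle\Gamma_1h(X),DF(X)\rangle.
\end{equation}

Suppose that $\Gamma_kh$ has been constructed. By Lemma \ref{lma:cheeger}, the functional
\[
\nabla A\longmapsto\E\langle\Gamma_kh(X),A(X)-\E A(X)\rangle,\qquad A\in C_c^\infty(\R^d;\R^{m\times d^k}),
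\]
has norm at most $C_1KL\|\Gamma_kh\|_\infty$. It is therefore represented by a field $\Gamma_{k+1}h$ with this bound:
\begin{equation}\label{eq:next}
\E\langle\Gamma_kh(X),A(X)\rangle=\langle\E\Gamma_kh(X),\E A(X)\rangle+\E\langle\Gamma_{k+1}h(X),\nabla A(X)\rangle.
\end{equation}
This proves \eqref{eq:weights}. By cutoff and mollification, \eqref{eq:first} and \eqref{eq:next} extend to fields whose entries lie in $\mathcal F_1$. Take $F=fe_i$ in \eqref{eq:first}, and $A=e_i(\nabla^kf)^T$ in \eqref{eq:next} for $k=1,\dots,n$. Adding the resulting identities gives the $i$th coordinate of \eqref{eq:expansion}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:assumption}]
Let $X_0$ have logarithmic Sobolev constant $\rho$, and let $X_s=X_0+\sqrt sN$. Then
\begin{align}
\Ent\big[\E[g(X_0)\mid X_s]\big]&\le\frac\rho{\rho+s}\,\Ent[g(X_0)],\label{eq:forward}\\
\Ent\big[\E[g(X_s)\mid X_0]\big]&\le\frac\rho{\rho+s}\,\Ent[g(X_s)].\label{eq:backward}
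\end{align}
These are the forward and backward steps in the proof of \cite[Theorem 3]{CCSW}. Both follow by differentiating the entropy along the heat flow and using $\rho(X_t)\le\rho+t$. Recall also that $\Ent[G]=\E[\Ent[G\mid Y]]+\Ent[\E[G\mid Y]]$. So each of the two inequalities gives (A2), for the corresponding pair, with $K=1+\rho/s$.

In case 2, take $Y=X_0$ and use \eqref{eq:backward}. Condition (A1) holds with $L=\sqrt s$.

In case 1, take $X_0=X$ and $Y=X_s$ with $1/s=2b+1/\rho$. Then \eqref{eq:forward} gives $K=2(1+b\rho)$. The density of $X$ given $Y=y$ is proportional to $\exp(-V(x)-|x-y|^2/(2s))$. This is a log-concave function times a Gaussian density with covariance $(b+1/\rho)^{-1}I$. By Caffarelli's contraction theorem \cite{Caf}, (A1) holds with $L=(b+1/\rho)^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lma:converse}]
Fix a unit vector $\theta$ and put $Z=\theta\cdot X$. Let $\phi$ be a bounded $C^1$ function with $0\le\phi'\le1$, and let $t\ge0$. Both $z-\phi(z)$ and $e^{t\phi(z)}$ are nondecreasing, so they are nonnegatively correlated. Hence
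\[
\Cov[\phi(Z),e^{t\phi(Z)}]\le\E[Ze^{t\phi(Z)}]=t\,\E[\theta^T\tau(X)\theta\;\phi'(Z)e^{t\phi(Z)}]\le t\|\tau\|_\infty\,\E e^{t\phi(Z)}.
\]
Integrating in $t$ gives $\log\E e^{t(\phi(Z)-\E\phi(Z))}\le\|\tau\|_\infty t^2/2$. Let $\phi$ tend to the identity and apply Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $\sigma(X)<\infty$. By Theorem \ref{thm:oai} and Proposition \ref{prop:assumption} with $b=0$, Assumption A holds with $KL\le2\sqrt{C_0}\,\sigma(X)$. Theorem \ref{thm:abstract} then gives item 2. For centred $X$, the weight $\Gamma_1\mathrm{Id}$ is a Stein kernel, and it is bounded by $8\sqrt{C_0}\,\sigma(X)^2$. The rest of item 1 is Lemma \ref{lma:converse}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:clt}]
We may assume $\sigma(X)<\infty$. Let $\tau$ be the kernel given by Theorem \ref{thm:main}, and put $\bar\tau=n^{-1}\sum_i\tau(X_i)$. Testing on linear functions gives $\E\tau(X)=I$. Symmetrization and the bound for matrix Rademacher series \cite[Theorem 4.1.1]{Tro} yield
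\begin{equation}\label{eq:taubar}
\E\|\bar\tau-I\|_\op\le2\|\tau\|_\infty\sqrt{2\log(2d)/n}.
\end{equation}

Let $\varphi(x)=\sup_{t\in T}t\cdot x$ and $\varphi_r(x)=\E\varphi(\sqrt r\,x+\sqrt{1-r}\,N)$. Apply the Stein identity to each summand, conditionally on the others. For $0<r<1$ this gives
\[
\frac{\mathrm d}{\mathrm dr}\E\varphi_r(S)=\frac1{2r}\E\big[S\cdot\nabla\varphi_r(S)-\Delta\varphi_r(S)\big]=\frac1{2r}\E\langle\bar\tau-I,\nabla^2\varphi_r(S)\rangle.
\]
The function $\varphi_r$ is convex, and $\nabla\varphi$ takes its values in the closed convex hull of $T$. Hence
\[
\|\nabla^2\varphi_r(x)\|_*=\Delta\varphi_r(x)=\frac r{\sqrt{1-r}}\,\E\big[N\cdot\nabla\varphi(\sqrt r\,x+\sqrt{1-r}\,N)\big]\le\frac{r\,w(T)}{\sqrt{1-r}}.
\]
Integrating over $r$ gives $|\E\varphi(S)-w(T)|\le w(T)\,\E\|\bar\tau-I\|_\op$, and \eqref{eq:taubar} completes the proof.
\end{proof}

\end{document}
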